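# A short proof of the Galt–Tyutyanov conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $H$ is a hereditarily $G$-permutable subgroup of a finite group $G$, then $H^G/H_G$ is soluble. In particular, a nonabelian finite simple group has no proper nontrivial hereditarily $G$-permutable subgroup. The latter statement is the Galt–Tyutyanov conjecture, whose proof was recently completed by Zhang. Our proof is much shorter and assumes none of the previously known cases. It uses no classification of factorizations and requires no computer calculation.

## 1. Introduction

All groups are finite. Subgroups $H$ and $B$ *permute* if $HB=BH$, that is, if $HB$ is a subgroup. Following Skiba, a subgroup $H\le G$ is **hereditarily $G$-permutable** if, whenever $H\le E\le G$ and $B\le E$, there is $x\in E$ such that $H$ permutes with $B^x$. We abbreviate this to "$H$ is *hp* in $G$".

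The following theorem answers Problem 17.112(b) of the Kourovka Notebook.

**Theorem 1.** *A nonabelian simple group $G$ has no proper nontrivial hereditarily $G$-permutable subgroup.*

Normal subgroups are hp. Hence Theorem 1 gives the conjecture of Galt and Tyutyanov [6]: a nontrivial group is simple if and only if it has no proper nontrivial hp subgroup.

**Previous work.** Theorem 1 was proved for sporadic groups by Tyutyanov and Bychkov in 2008, and for alternating groups by Vasil'ev and Tyutyanov in 2012; see [13] for this history. Galt and Tyutyanov [5, 6, 7] treated the sporadic groups, the Tits group, the exceptional groups, $L_2(q)$ and $U_3(q)$.

Zhang [13] completed the proof by a separate analysis of each of the four classical families. His argument uses the earlier cases, classifications of factorizations of almost simple groups, theorems on maximal subgroups of classical groups and on multiply homogeneous groups, and six computer calculations. In [14] he also classified the subgroups of simple groups that satisfy the condition only for $E=G$, again using factorization tables.

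**What is new.** We prove the following stronger statement, which is better suited to induction. Here $H^G$ is the normal closure of $H$ and $H_G$ is its core.

**Theorem 2.** *If $H$ is hereditarily $G$-permutable in an arbitrary finite group $G$, then $H^G/H_G$ is soluble.*

Theorem 1 follows because $H^G/H_G=G$ when $G$ is simple and $1<H<G$.

Two ideas shorten the proof.

1. An elementary lemma shows that if $B$ is soluble and $HB$ is a subgroup, then $HB$ and $H$ have the same soluble residual. This replaces the factorization theorems and reduces the problem to soluble $H$.
2. In a minimal counterexample, $H$ lies in the soluble radical of each proper overgroup. In Lie rank at least two, this forces $H$ to fix all neighbours of each chamber of the building that it fixes. Connectivity then gives $H=1$, for classical and exceptional groups alike.

Like the earlier proof, ours depends on the classification of finite simple groups. We also use textbook facts about groups of Lie type, stated in Sections 4 and 5, and one or two maximal subgroups from the Atlas [3] for each of thirty individual groups.

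Testing $H$ against maximal subgroups and passing to quotients are devices from the earlier papers. Corollary 5 is in the spirit of the Itô–Szép theorem [10] on quasinormal subgroups. Lemma 6(b) sharpens [13, Lemma 3.5], and its last assertion rests on a classical property of power automorphisms (see [4]), which we reprove.

We write $R(X)$ for the soluble radical of a group $X$, $X^\infty$ for the last term of its derived series, and $\Phi(X)$ for its Frattini subgroup.

## 2. Elementary lemmas

Throughout this section $H$ is hp in $G$. We begin with three observations.

**(H1)** *$H$ is hp in every subgroup containing it, and its image is hp in every quotient of $G$.* The first assertion is immediate. For the second, apply the definition to full preimages. We use (H1) without comment.

**(H2)** *If $G=HN$ with $N\le G$, and $B\le G$, then $H$ permutes with $B^n$ for some $n\in N$.* Choose $x$ such that $HB^x$ is a subgroup, write $x=nh$, and conjugate by $h^{-1}$.

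**(H3)** *If $G=HB$ and $L\trianglelefteq B$, then $HL$ is a subgroup containing $L^G$.* It is a subgroup by (H2), and every $G$-conjugate of $L$ is an $H$-conjugate.

**Lemma 3.** *If $|G:H|$ is a prime $\ell$, then $G/H_G$ embeds in $\mathrm{AGL}_1(\ell)$, and $H/H_G$ is cyclic.*

*Proof.* We may assume that $H_G=1$, and view $G$ as a transitive group of degree $\ell$ with point stabilizer $H$. For each $B\le G$, some product $HB^x$ equals $H$ or $G$. So every subgroup either fixes a point or is transitive.

Suppose that a prime $r$ divides the order of some two-point stabilizer. Choose an $r$-subgroup $D\ne1$ that is maximal subject to fixing at least two points. The group $N=N_G(D)$ preserves the fixed set of $D$, so it is intransitive. Hence $N$ fixes a point $\alpha$.

Let $\beta\ne\alpha$ be fixed by $D$. Since $N\cap G_\beta$ fixes two points, $D$ is a Sylow $r$-subgroup of $N\cap G_\beta$. It is therefore a Sylow $r$-subgroup of $G_\beta$, and so also of $G_\alpha$. Choose $g$ with $\beta^g=\alpha$. Then $D^{gy}=D$ for some $y\in G_\alpha$. Thus $gy\in N$ sends $\beta$ to $\alpha$, although $N$ fixes $\alpha$. This is a contradiction.

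Hence two-point stabilizers are trivial, and $|G|$ divides $\ell(\ell-1)$. By Sylow's theorem $G$ has a normal subgroup of order $\ell$. So $G\le\mathrm{AGL}_1(\ell)$, and $H$ embeds in $\mathbb F_\ell^\times$. ∎

Given a set $\pi$ of primes, let $X^*$ be the smallest normal subgroup of $X$ whose quotient is a soluble $\pi$-group. Then $X^{**}=X^*$, and $X\le Y$ implies $X^*\le Y^*$.

**Lemma 4.** *Suppose that $G=HB$, where $B$ is soluble and $\ell(\ell-1)$ is a $\pi$-number for every prime $\ell$ dividing $|B|$. Then $G^*=H^*$.*

*Proof.* It suffices to show that $G^*\le H$, since then $G^*=G^{**}\le H^*\le G^*$. We use induction on $|B|$. If $|B|$ is $1$ or a prime, then either $G=H$ or Lemma 3 applies.

Otherwise choose $L\trianglelefteq B$ with $1<L<B$. By (H3), $HL$ is a subgroup containing $L^G$. Induction in $G/L^G$ gives $G^*\le HL$, and induction in $HL$ gives $(HL)^*\le H$. Therefore
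$$G^*=G^{**}\le (HL)^*\le H. \qquad ∎$$

Taking $\pi$ to be the set of all primes, and then $\pi=\{2\}$, gives two special cases for a subgroup $E=HB$.

- If $B$ is soluble, then $E^\infty=H^\infty$. In particular, $E$ is soluble if $H$ is.
- If $B$ is a $2$-group, then $E/H_E$ is a $2$-group.

**Corollary 5.**

*(a) $H^\infty$ is normal in $G$.*

*(b) Suppose that $H$ is soluble and $R(G)=1$. Let $r$ be a prime such that $r\nmid\ell-1$ for every prime $\ell$ dividing $|G|$. Then $r\nmid|H|$.*

*Proof.* For each prime $\ell$, choose a Sylow $\ell$-subgroup $P_\ell$ of $G$ that permutes with $H$.

(a) The subgroup $H^\infty=(HP_\ell)^\infty$ is normalized by every $P_\ell$, and these subgroups generate $G$.

(b) Let $\pi$ consist of all primes other than $r$, and put $K=H^*$. For $\ell\ne r$, Lemma 4 shows that $K=(HP_\ell)^*$ is normalized by $P_\ell$. Hence $|G:N_G(K)|$ is a power of $r$, so $G=N_G(K)P_r$. It follows that $K^G$ lies in $HP_r$, which is soluble by Lemma 4. Thus $K=1$. ∎

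**Lemma 6.** *Let $V$ be a normal $p$-subgroup of $G$.*

*(a) Every $p'$-subgroup $T$ of $G$ has a conjugate that normalizes $H\cap V$.*

*(b) If $H\cap V=1$, then each $h\in H$ acts on $V/\Phi(V)$ as a scalar $\lambda\in\mathbb F_p^\times$. If moreover $V$ is nonabelian, then $\lambda=1$.*

*(c) If $G$ is $A_4$ or $S_4$ and $H\ne1$, then $H$ contains the normal four-group.*

*Proof.* (a) We may assume that $HT$ is a subgroup. Since $|HT:H|$ is prime to $p$, the normal $p$-subgroup $HT\cap V$ of $HT$ lies in $H$. So it equals $H\cap V$.

(b) Let $Y\le V$, and put $W=\langle Y^h:h\in H\rangle$. By (H2) applied in $HW$, the product $HY^w$ is a subgroup for some $w\in W$. Then $Y^w=HY^w\cap V$ is $H$-invariant. Hence $Y\Phi(W)=Y^w\Phi(W)$ is $H$-invariant, so it equals $W$. This gives $Y=W$. Thus $H$ normalizes every subgroup of $V$.

Consequently $h$ acts on each cyclic or elementary abelian section of $V$ as a power map $x\mapsto x^k$. This applies to $V/\Phi(V)$ and to every section of order $p^2$. Take a chief series of $V$ through $\Phi(V)$ and $V'$. Comparing consecutive factors, we see that $h$ acts on all its factors by the same scalar $\lambda$.

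If $V'\ne1$, let $V'/Z$ be a factor of this series. Commutation induces a nonzero bilinear map
$$V/\Phi(V)\times V/\Phi(V)\longrightarrow V'/Z$$
that is compatible with the action of $h$. Hence $\lambda^2=\lambda$, so $\lambda=1$.

(c) Take $V$ to be the normal four-group. By (a), with $|T|=3$, the group $H\cap V$ is $1$ or $V$. In the first case (b) gives $H\le C_G(V)=V$, so $H=1$. ∎

## 3. A minimal counterexample

By Corollary 5(a), $H/H_G$ is soluble. Theorem 2 therefore follows by applying the next result to $G/H_G$.

**Proposition 7.** *Every soluble hp subgroup of a group $G$ lies in $R(G)$.*

For the rest of the paper, let $(G,H)$ be a counterexample with $|G|$ minimal. Then $H\ne1$, and
$$H\le R(E)\quad\text{whenever } H\le E<G. \tag{1}$$
Also $R(G)=1$, since otherwise we could apply the proposition to $G/R(G)$.

The socle of $G$ therefore has trivial centralizer, so $H$ fails to centralize some minimal normal subgroup $N$. The group $R(HN)$ meets $N$ trivially and so centralizes $N$. Hence (1) gives $G=HN$. Now $C_G(N)$ embeds in the soluble group $G/N$, so $C_G(N)\le R(G)=1$.

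Choose a simple factor $S$ of $N$ that permutes with $H$. By (H3), $N=S^G\le HS$, so $N=(H\cap N)S$. Thus $N/S$ is soluble, which forces $N=S$. We have shown that
$$S\le G=HS\le\operatorname{Aut}(S),\qquad S\text{ nonabelian simple}.$$

**Lemma 8.** *Let $L$ be a maximal subgroup of $S$. If $G\ne HL$, then $H\le R(N_G(L^s))$ for some $s\in S$. In particular, $H$ normalizes $L^s$. The condition $G\ne HL$ holds whenever $R(L)\ne1$, and whenever $|S:L|$ does not divide $|H|$.*

*Proof.* By (H2), $E=HL^s$ is a subgroup for some $s\in S$. If $G\ne HL$, then $H$ is intransitive on the cosets of $L$ in $G$, so $E\ne G$. Thus $S\not\le E$, and $E\cap S=L^s$ by maximality. So $H\le N_G(L^s)<G$, and (1) applies.

Now suppose that $G=HL$. Then $|S:L|$ divides $|H|$. By (H3), $HR(L)$ is a subgroup containing $R(L)^G$, and it is soluble by Lemma 4. Since $R(G)=1$, we get $R(L)=1$. ∎

We now exclude every possibility for $S$. The facts about groups of Lie type used below are standard; see [1], [2, Chapters 8 and 13–15], [8, Chapter 2] and [11, Chapters 3 and 4]. "Rank" means the rank of the $BN$-pair. In Sections 4 and 5, $p$ is the defining characteristic and $\mathcal X$ is the set of Sylow $p$-subgroups of $S$. The group $G$ acts faithfully on $\mathcal X$.

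## 4. Lie rank one

Suppose that $S$ is one of
$$L_2(q)\ (q\ge4),\qquad U_3(q)\ (q\ge3),\qquad {}^2B_2(q)\ (q\ge8),\qquad {}^2G_2(q)\ (q\ge27).$$
For $U\in\mathcal X$ we use the following facts.

- **(R1)** $U$ acts regularly on $\mathcal X\setminus\{U\}$, and $N_S(U)=UT$ with $T$ a cyclic $p'$-group. In particular, $N_S(U)$ is a soluble maximal subgroup of $S$.
- **(R2)** $N_{\operatorname{Aut}(S)}(U)/U$ acts faithfully on $U/\Phi(U)$. It acts as $\Gamma\mathrm L_1(q^2)$ for $U_3(q)$, and as $\Gamma\mathrm L_1(q)$ otherwise. The group $U$ is abelian only when $S=L_2(q)$.
- **(R3)** If $p=2$, then $T$ is transitive on the $q-1\ge3$ involutions of $U$, and some prime $\ell$ divides $|S|$ but not $|N_S(U)|$. For $L_2(q)$, $U_3(q)$ and ${}^2B_2(q)$, take any prime dividing $q+1$, $(q^2-q+1)/(3,q+1)$ and $q^2+1$, respectively.
- **(R4)** If $q$ is odd, then $L_2(q)$ contains $A_4$, and a soluble subgroup of $\mathrm{PGL}_2(q)$ containing $A_4$ is isomorphic to $A_4$ or $S_4$. This follows from Dickson's theorem [9, II.8.27], since $\mathrm{PGL}_2(q)\le L_2(q^2)$.

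By Lemma 8 and (R1), $H$ normalizes some $U\in\mathcal X$. We first show that $H\cap U=1$.

Let $C$ be a Sylow $2$-subgroup of $S$ if $p$ is odd, and a subgroup of $S$ of order $\ell$ as in (R3) if $p=2$. Then $C$ fixes no point of $\mathcal X$; for odd $p$ this holds because $|\mathcal X|=|U|+1$ is even. Replace $C$ by a conjugate so that $E=HC$ is a subgroup. The core $H_E$ fixes every point of the $C$-orbit of $U$. By (R1), $H_E\cap U=1$. Hence $H\cap U$ embeds in $H/H_E$.

If $p$ is odd, then $H/H_E$ is a $2$-group by Lemma 4, so $H\cap U=1$. If $p=2$, then $H\cap U$ is cyclic by Lemma 3, so it has at most one involution. By Lemma 6(a), it is normalized by an $N_G(U)$-conjugate of $T$. Then (R3) again gives $H\cap U=1$.

Now apply Lemma 6(b) in $N_G(U)$. Together with (R2), it shows that $H$ acts faithfully on $U/\Phi(U)$ by scalars in $\mathbb F_p^\times$. Since $H\ne1$, the prime $p$ is odd and $U$ is abelian. Thus $S=L_2(q)$ with $q$ odd, and $H$ is a cyclic subgroup of $\mathrm{AGL}_1(q)\le\mathrm{PGL}_2(q)$.

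Choose $B\cong A_4$ in $S$ permuting with $H$. The group $HB$ is soluble by Lemma 4, so it is $A_4$ or $S_4$ by (R4). By Lemma 6(c), the cyclic group $H$ contains a four-group. This is a contradiction.

## 5. Lie rank at least two

Suppose that $S$ is of Lie type over $\mathbb F_q$, and has either rank at least $3$, or rank $2$ with $q\ge3$. Let $I$ be the set of nodes of its Coxeter diagram, which is a tree.

For a proper parabolic subgroup $P$, put $K(P)=O^{p'}(P)/O_p(P)$. Call $P$ *large* if the soluble radical of $K(P)$ is central in $K(P)$. We use the following facts.

- **(P1)** The parabolic subgroups containing a given $U\in\mathcal X$ are the overgroups of $N_S(U)$ in $S$. They are indexed by the subsets $J\subseteq I$, the map $J\mapsto P_J$ is a lattice isomorphism, and no two of them are conjugate in $S$.
- **(P2)** If $J\subsetneq I$ is connected and $|J|\ge2$, then $K(P_J)$ modulo its centre is nonabelian simple or is $\mathrm{Sp}_4(2)\cong S_6$. So $P_J$ is large.
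- **(P3)** In rank $2$ with $q\ge3$, each maximal parabolic subgroup $P$ is large, unless $p=3$ and $K(P)$ modulo its centre is $L_2(3)\cong A_4$. This exception occurs for both types of maximal parabolic subgroup only when $S$ is $L_3(3)$, $\mathrm{PSp}_4(3)$ or $G_2(3)$.
- **(P4)** For $\mathrm{PSp}_4(q)$ and $G_2(q)$, join two maximal parabolic subgroups if they contain a common member of $\mathcal X$, which is then unique. The resulting graph is bipartite by type. It has diameter $m$ and girth $2m$, with $m=4$ and $m=6$ respectively.

Every maximal parabolic subgroup $P$ has $O_p(P)\ne1$. So Lemma 8 gives:
$$H\text{ normalizes a maximal parabolic subgroup of each type.} \tag{2}$$

**Step 1.** *If $H$ normalizes a large parabolic subgroup $P$, then it normalizes every Sylow $p$-subgroup of $P$.*

Put $K=K(P)$. By (1),
$$[O^{p'}(P),H]\le O^{p'}(P)\cap R(N_G(P)).$$
The right side is a soluble normal subgroup of $O^{p'}(P)$, so $H$ acts trivially on $K/Z(K)$. For each Sylow $p$-subgroup $\bar U$ of $K$, the group $H$ therefore normalizes $\bar UZ(K)$, and hence its unique Sylow $p$-subgroup $\bar U$. Taking preimages proves the claim.

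**Step 2.** *$H$ fixes a member of $\mathcal X$.*

If some maximal parabolic subgroup is large, use (2) and Step 1. In rank at least $3$, deleting an end node of $I$ gives such a subgroup. By (P3), only three groups remain.

For $\mathrm{PSp}_4(3)$ and $G_2(3)$, the group $H$ fixes two vertices of different types in the graph of (P4). Their distance is odd and hence less than $m$. So the shortest path between them is unique. Thus $H$ fixes an edge, and hence a member of $\mathcal X$.

For $L_3(3)$, outer automorphisms interchange the two types, so (2) gives $G=S$. Lemma 8, applied to the maximal subgroups $13{:}3$ and $S_4$, shows that $|H|$ divides $3$. So $H$ lies in a member of $\mathcal X$.

**Step 3.** *Suppose that $H$ fixes $U\in\mathcal X$. For $i\in I$, let $P=P_{\{i\}}$ be the corresponding parabolic subgroup containing $U$. Then $H$ normalizes every Sylow $p$-subgroup of $P$.*

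By (2), $H$ preserves each $S$-class of maximal parabolic subgroups. By (P1), it therefore normalizes each maximal parabolic subgroup containing $U$. Taking intersections, it normalizes every $P_J$.

If the rank is at least $3$, choose $j$ adjacent to $i$ and apply Step 1 to $P_{\{i,j\}}$. If the rank is $2$ and $P$ is large, apply Step 1 to $P$. In the remaining case, (P3) shows that $P$ has exactly four Sylow $3$-subgroups, on which $N_G(P)$ induces $A_4$ or $S_4$. The image of $H$ fixes one of the four, so it is trivial by Lemma 6(c).

**Conclusion.** Call two members of $\mathcal X$ adjacent if they lie in a common parabolic subgroup of type $\{i\}$ for some $i$. The stabilizer in $S$ of the connected component of $U$ contains every $P_{\{i\}}$, so it equals $S$ by (P1). Thus $\mathcal X$ is connected. By Steps 2 and 3, $H$ fixes every member of $\mathcal X$. Hence $H=1$, a contradiction.

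## 6. The remaining groups

Sections 4 and 5 also cover the groups
$$A_5\cong L_2(4),\qquad A_6\cong\mathrm{Sp}_4(2)'\cong L_2(9),\qquad L_3(2)\cong L_2(7),$$
$${}^2G_2(3)'\cong L_2(8),\qquad G_2(2)'\cong U_3(3),\qquad U_4(2)\cong\mathrm{PSp}_4(3).$$
By the classification of finite simple groups, $S$ is now $A_n$ with $n\ge7$, $U_5(2)$, ${}^3D_4(2)$, ${}^2F_4(2)'$, or a sporadic group.

In each case we find a maximal subgroup $L$ of $S$ such that
$$G\ne HL\qquad\text{and}\qquad R(N_G(L))=1. \tag{3}$$
Lemma 8 then gives the contradiction $H=1$. The subgroups of individual groups are taken from the Atlas [3]; see [12] for the updated sporadic lists.

**Alternating groups.** Here $G\le S_n$. The stabilizer of a $3$-set is maximal in $A_n$ and has a normal subgroup of order $3$. By Lemma 8, $H$ normalizes such a stabilizer and so preserves a $3$-set. Thus $H$ is intransitive, and $L=A_{n-1}$ satisfies (3).

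**The group $U_5(2)$.** Here $|\operatorname{Out}(S)|=2$. The normalizer in $G$ of the maximal subgroup $3\times U_4(2)$ is that subgroup or $(3\times U_4(2)){:}2$. Its soluble radical has order $3$. Lemma 8 gives $|H|=3$, so $G=S$. Then $L=L_2(11)$ satisfies (3).

**The group ${}^3D_4(2)$.** Here $|\operatorname{Out}(S)|=3$. The normalizer in $G$ of the maximal subgroup $2^{1+8}{:}L_2(8)$ is that subgroup or $2^{1+8}{:}L_2(8){:}3$. Its soluble radical is $2^{1+8}$. By Lemma 8, $H$ is a $2$-group, so $G=S$. Then $L=U_3(3){:}2$, whose index is divisible by $13$, satisfies (3).

**Sporadic groups and the Tits group.** Here $|\operatorname{Out}(S)|\le2$. The table gives a maximal subgroup $L$ with $R(L)=1$, and a prime $r$ dividing $|S:L|$.

| $S$ | $L$ | $r$ | $S$ | $L$ | $r$ |
|---|---|---|---|---|---|
| $M_{11}$ | $M_{10}$ | 11 | $M_{12}$ | $A_6.2^2$ | 11 |
| $M_{23}$ | $M_{22}$ | 23 | $M_{22}$ | $A_7$ | 11 |
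| $M_{24}$ | $M_{22}{:}2$ | 23 | $HS$ | $U_3(5){:}2$ | 11 |
| $J_1$ | $L_2(11)$ | 19 | $O'N$ | $L_3(7){:}2$ | 31 |
| $J_4$ | $U_3(11){:}2$ | 43 | $Fi_{22}$ | $S_{10}$ | 13 |
| $Co_1$ | $U_6(2){:}S_3$ | 23 | $Fi_{24}'$ | $He{:}2$ | 29 |
| $Co_2$ | $McL$ | 23 | $HN$ | $M_{12}{:}2$ | 19 |
| $Co_3$ | $HS$ | 23 | ${}^2F_4(2)'$ | $A_6.2^2$ | 13 |
| $Fi_{23}$ | $S_{12}$ | 23 | $J_2$ | $A_5$ | 7 |
| $Ru$ | ${}^2F_4(2)$ | 29 | $J_3$ | $L_2(16){:}2$ | 19 |
| $Ly$ | $G_2(5)$ | 67 | $McL$ | $U_4(3)$ | 11 |
| $Th$ | ${}^3D_4(2){:}3$ | 31 | $Suz$ | $U_5(2)$ | 13 |
| $\mathbb B$ | $Fi_{23}$ | 47 | $He$ | $\mathrm{Sp}_4(4){:}2$ | 7 |
| $\mathbb M$ | $(A_5\times A_{12}){:}2$ | 71 | | | |

Except for $He$, the prime $r$ is the largest prime divisor of $|G|$. For $He$, the prime divisors are $2,3,5,7,17$. So in every case Corollary 5(b) gives $r\nmid|H|$, and hence $G\ne HL$.

It remains to check that $R(N_G(L))=1$.

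- In the left half of the table, $\operatorname{Out}(S)=1$, so $N_G(L)=L$.
- In the first eight rows of the right half, outer automorphisms move the $S$-class of $L$, so again $N_G(L)=L$.
- In the last five entries of the right half, $N_G(L)$ is either $L$ or, respectively, the almost simple group $S_5$, $L_2(16){:}4$, $U_4(3){:}2$, $U_5(2){:}2$ or $\mathrm{Sp}_4(4){:}4$.

Thus (3) holds in all cases. This proves Proposition 7, and with it Theorems 2 and 1. ∎

## References

1. P. Abramenko and K. S. Brown, *Buildings: Theory and Applications*, Springer, 2008.
2. R. W. Carter, *Simple Groups of Lie Type*, Wiley, 1972.
3. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.
4. C. D. H. Cooper, Power automorphisms of a group, *Math. Z.* 107 (1968), 335–356.
5. A. A. Galt and V. N. Tyutyanov, On the existence of $G$-permutable subgroups in simple sporadic groups, *Siberian Math. J.* 63 (2022), 691–698.
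6. A. A. Galt and V. N. Tyutyanov, On the existence of hereditarily $G$-permutable subgroups in exceptional groups $G$ of Lie type, *Siberian Math. J.* 64 (2023), 1110–1116.
7. A. A. Galt and V. N. Tyutyanov, $G$-permutable subgroups in $\mathrm{PSL}_2(q)$ and hereditarily $G$-permutable subgroups in $\mathrm{PSU}_3(q)$, *Bull. Irkutsk State Univ. Ser. Math.* 53 (2025), 156–164.
8. D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, American Mathematical Society, 1998.
9. B. Huppert, *Endliche Gruppen I*, Springer, 1967.
10. N. Itô and J. Szép, Über die Quasinormalteiler von endlichen Gruppen, *Acta Sci. Math. (Szeged)* 23 (1962), 168–170.
11. R. A. Wilson, *The Finite Simple Groups*, Springer, 2009.
12. R. A. Wilson, Maximal subgroups of sporadic groups, arXiv:1701.02095.
13. S. Zhang, A proof of the Galt–Tyutyanov conjecture on Skiba's question, arXiv:2610.12295 (2026).
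14. S. Zhang, Ordinary $G$-permutable subgroups of finite simple groups, arXiv:2610.12329 (2026).
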